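\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\s}{\Sigma}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mull}{{\tt M}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\Large Tensor products with few composition factors\\ for alternating groups in odd characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In every characteristic other than 2, and for $n\geq 7$, we classify the tensor products of irreducible representations of $A_n$ or $\s_n$ which have at most two composition factors. For a product of arbitrary length we bound the size of the smaller factor.
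\end{abstract}

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq 0$, and let $V$ and $W$ be irreducible $FG$-modules of dimension greater than 1. The question of when $V\otimes W$ is irreducible arises in the study of maximal subgroups of classical groups \cite{a}. It is the first case of the problem of describing the tensor products of small composition length.

For alternating groups this first case is settled. Characteristic 0 is due to Zisser \cite{z} and Bessenrodt and Kleshchev \cite{bk1}, characteristic $p\geq7$ to Bessenrodt and Kleshchev \cite{bk3}, characteristic 5 to Morotti \cite{m1}, and characteristics 2 and 3 again to Morotti \cite{m2,m3}. For symmetric groups and their double covers in odd characteristic see \cite{bk2,m4}. Products of complex representations of $\s_n$ with two components are classified in \cite{bk1}. We know of no corresponding classification in positive characteristic.

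Throughout the paper $p\neq2$. The main theorem extends the classification for alternating groups from length one to length two.

\begin{theor}\label{tA}
Let $n\geq7$ and let $V$ and $W$ be irreducible $FA_n$-modules of dimension greater than 1. Then $V\otimes W$ has at most two composition factors if and only if, up to exchange, $W\cong E^{(n-1,1)}$ and $V\cong E^\la$ or $E^\la_\pm$, where
\begin{itemize}
\item[(a)] $\la$ is a JS-partition,
\item[(b)] the two bottom addable nodes of $\la$ have different residues,
\item[(c)] $D^\la$ is not an exterior power of $D^{(n-1,1)}$.
\end{itemize}
The product is then irreducible if $\la=\la^\Mull$, and is a direct sum of two irreducible modules if $\la\neq\la^\Mull$.
\end{theor}

For a JS-partition $\la=\la^\Mull$, conditions (b) and (c) together just say that $p\nmid n$. So for $n\geq 7$ we recover the main theorem of \cite{m1} and its analogues in the other odd characteristics, none of which is used in the proof. Unlike irreducible products, products of length two also occur when $p\mid n$. For instance, if $p=5$ and $k\geq4$, then $E^{(k,k)}\otimes E^{(2k-1,1)}$ has length two exactly when $k\not\equiv3\pmod 5$. The bound on $n$ is needed, as $E^{(3,3)}\otimes E^{(5,1)}$ has length three in characteristic 0.

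The proof also gives the classification for symmetric groups.

\begin{theor}\label{tS}
Let $n\geq7$ and let $D^\la$ and $D^\mu$ have dimension greater than 1. Then $D^\la\otimes D^\mu$ has at most two composition factors if and only if, up to exchange, $\mu\in\{(n-1,1),(n-1,1)^\Mull\}$ and $\la$ satisfies (a), (b) and (c). It is then a direct sum of two irreducible modules.
\end{theor}

Define the \emph{depth} of $D^\la$, $E^\la$ or $E^\la_\pm$ to be $\min\{n-\la_1,n-\la^\Mull_1\}$. By Theorem \ref{tA}, a product of length at most two has a factor of depth at most 1. For arbitrary length we obtain the following bounds.

\begin{theor}\label{tL}
Let $V$ and $W$ be irreducible $FA_n$-modules, and suppose that $V\otimes W$ has $\ell$ composition factors.
\begin{itemize}
\item[(i)] One of $V$ and $W$ has dimension at most $(12\ell^2)^n$.
\item[(ii)] If $p=0$ or $p>36\ell^2$, one of $V$ and $W$ has depth less than $36\ell^2$.
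\end{itemize}
\end{theor}

The idea of constructing endomorphisms of $V\otimes W$ from submodules of $\End_F(V)$ and $\End_F(W)$ is taken from \cite{bk2,bk3,m1}. The use of explicit group algebra elements to detect such submodules comes from \cite{brk,kmt,m1,m2,m4}. In this paper the endomorphisms are explicit elements of $F\s_n\otimes F\s_n$, and one of them is central. Because of this, three independent endomorphisms suffice to exclude length two.

The proofs are divided as follows.
\begin{enumerate}
\item One factor has depth 1: Theorems \ref{tA} and \ref{tS} hold by Theorem \ref{tnat}.
\item Both factors have depth at least 2: the length is at least 3 by Theorem \ref{tdeep}.
\item Theorem \ref{tL} is proved in Section \ref{slong}.
\end{enumerate}

\section{Notation and basic results}

We write $S^\la$, $M^\la$ and $D^\la$ for the Specht, permutation and irreducible modules of $F\s_n$, as in \cite{j1}, and $h(\la)$ for the number of parts of $\la$. Each $D^\la$ is self-dual, and $\la^\Mull$ is defined by $D^{\la^\Mull}\cong D^\la\otimes\sgn$. The restriction $D^\la\da_{A_n}$ is an irreducible module $E^\la$ if $\la\neq\la^\Mull$. Otherwise it is $E^\la_+\oplus E^\la_-$, and we call $D^\la$ and $E^\la_\pm$ \emph{split}. For an irreducible $FA_n$-module $V$ we choose an irreducible $F\s_n$-module $\hat V\supseteq V$. The composition length of a module $X$ is $\ell(X)$, and $[X]$ is its class in the Grothendieck group.

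Let $M=M_n=M^{(n-1,1)}$ have standard basis $v_1,\ldots,v_n$, and put $S=S^{(n-1,1)}$, $D=D^{(n-1,1)}$ and $N=\dim D$. Thus $N=n-2$ if $p\mid n$, and $N=n-1$ otherwise. The images of $v_1-v_n,\ldots,v_N-v_n$ form a basis of $D$, so
\begin{equation}\label{eres}
D\da_{\s_m}\cong M_m\oplus\1^{\oplus(N-m)}\qquad(m\leq N).
\end{equation}
By \cite{p}, the modules $\La^kD$ for $0\leq k\leq N$ are irreducible and pairwise non-isomorphic. We call them \emph{hook modules}. They include all composition factors of all $\La^kM$, and $\La^kD\otimes\sgn\cong\La^{N-k}D$.

We use the functors $e_i,f_i$, the numbers $\eps_i,\phi_i$ of normal and conormal $i$-nodes, and the operators $\tilde e_i,\tilde f_i$ of \cite{k}. Parts (i)--(iv) of the next lemma are standard, see \cite[Chapters 9 and 11]{k} and \cite[Sections 2 and 5]{m1}. Part (v) is \cite[Theorem 3.3]{ks}.

\begin{lemma}\label{lbr}
Let $\la\vdash n$ be $p$-regular.
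\begin{itemize}
\item[(i)] $\eps_i(\la)=\max\{r:e_i^rD^\la\neq0\}$. If this is positive, then $e_iD^\la$ is self-dual, its head and socle are $D^{\tilde e_i\la}$, and this factor has multiplicity $\eps_i(\la)$. Moreover $\tilde f_i\tilde e_i\la=\la$, $\eps_i(\tilde e_i\la)=\eps_i(\la)-1$ and $\phi_i(\tilde e_i\la)=\phi_i(\la)+1$. The same holds with $(e,\eps)$ and $(f,\phi)$ exchanged.
\item[(ii)] If a $p$-regular partition $\nu$ arises from $\la$ by removing a normal node, or by adding a conormal node, then $D^\nu$ is a composition factor of $D^\la\da_{\s_{n-1}}$, or of $D^\la\ua^{\s_{n+1}}$ respectively.
\item[(iii)] The Mullineux map exchanges $\eps_i,\phi_i,\tilde e_i,\tilde f_i$ with $\eps_{-i},\phi_{-i},\tilde e_{-i},\tilde f_{-i}$.
\item[(iv)] $e_if_jD^\la\cong f_je_iD^\la$ for $i\neq j$. On Grothendieck groups $e_ie_j=e_je_i$ if $j\neq i\pm1$, and $e_i^2e_j+e_je_i^2=2e_ie_je_i$ if $j=i\pm1$.
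\item[(v)] If $n\geq4$ and $\dim D^\la>1$, then $\dim\End_{\s_{n-2}\times\s_2}(D^\la)>\sum_i\eps_i(\la)$.
\end{itemize}
\end{lemma}

Put $w_i(\la)=\phi_i(\la)-\eps_i(\la)$. This is the number of addable $i$-nodes minus the number of removable $i$-nodes. Adding an $i$-node lowers $w_i$ by 2 and raises $w_{i\pm1}$ by 1. By induction $\sum_iw_i(\la)=1$, and in $F$ we have
\begin{equation}\label{emom}
\sum_i i\,w_i(\la)=0,\qquad\sum_i i^2w_i(\la)=2n.
\end{equation}

A \emph{JS-partition} is a $p$-regular partition with exactly one normal node. Equivalently, $D^\la\da_{\s_{n-1}}$ is irreducible. By \cite{js,k1}, a $p$-regular partition $(l_1^{m_1},\ldots,l_r^{m_r})$ with $l_1>\ldots>l_r>0$ is JS if and only if
\begin{equation}\label{eJS}
l_t-l_{t+1}+m_t+m_{t+1}\equiv0\pmod p\qquad(1\leq t<r).
\end{equation}

We compute the Mullineux map by Xu's algorithm \cite{x,fk}. To form $J(\la)$, remove the $p$-rim of $\la$ and then add a node to each of the first $h(\la)$ rows, omitting the last of these rows if $p$ does not divide the size of the $p$-rim. The $t$-th column of $\la^\Mull$ then has length $|J^{t-1}(\la)|-|J^t(\la)|$.

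\begin{lemma}\label{lS4}
Let $n\geq5$ and $\dim D^\la>1$. Then $D^\la\da_{\s_4}$ has a summand $S^{(3,1)}$ or $S^{(3,1)}\otimes\sgn$. If $D^\la$ is split, then neither the symmetriser nor the antisymmetriser of $\s_3$ annihilates it, and so $h(\la)\geq3$.
\end{lemma}

\begin{proof}
Since $A_n$ is simple, the normal four-group of $\s_4$ acts non-trivially. The first claim follows by Clifford theory. In particular $1+(1,2,3)+(1,3,2)$ acts non-trivially. So one of the two elements does, and in the split case both do.
\end{proof}

\begin{lemma}\label{ldepth}
Let $(r,m)=(2,6)$, or let $r\geq 1$ and $m=2r+1$ with $p=0$ or $p>m$. If $n>m$ and $D^\la$ has depth at least $r$, then so does some composition factor of $D^\la\da_{\s_{n-1}}$.
\end{lemma}

\begin{proof}
No $p$-regular $\nu\vdash m$ has $\nu_1\geq m-r$ and $\nu_1^\Mull>m-r$. In the first case this holds because $(6)^\Mull$ and $(5,1)^\Mull$ have first part at most 3. In the second case it holds because $\nu^\Mull$ is the conjugate of $\nu$. Applying operators $\tilde e_i$, we see that the same statement holds with any larger integer in place of $m$.

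If the depth of $D^\la$ exceeds $r$, take any $D^{\tilde e_i\la}$. Otherwise we may assume that $\la_1=n-r\geq\la_2+2$. Then $\mu=(\la_1-1,\la_2,\ldots)$ labels a composition factor, which has depth $r$ by the first paragraph.
\end{proof}

\begin{lemma}\label{lrows}
Let $\la=(\la_1,\la_2,\la_3)$ with $\la_3\in\{0,1\}$, and let $1\leq t\leq\min\{\la_2,\la_1-2\}$. If $p=3$, assume that $\la_1-\la_2\geq2$. Then $D^{(t+2,t,\la_3)}$ is a composition factor of a restriction of $D^\la$.
\end{lemma}

\begin{proof}
A removable node in row 1 is normal. One in row 2 is normal unless $p\mid\la_1-\la_2+2$. Using Lemma \ref{lbr}(ii), first shorten one of the two rows until their difference is 2. Then remove nodes from rows 2 and 1 alternately.
\end{proof}

\section{Special elements of the group algebra}

For a composition $\beta$ of an integer at most $n$, define
\[\kappa_\beta(z)=\sum_{g\in\s_\beta}\sgn(g)\,gzg^{-1}\qquad(z\in F\s_n).\]
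The element $\kappa_\beta(z)$ anticommutes with the transpositions of $\s_\beta$, and is zero if $z$ commutes with one of them. In particular $\kappa_\beta$ kills every permutation moving fewer than $\sum_t(\beta_t-1)$ points.

Put $x^\pm_{abc}=(a,b,c)\pm(a,c,b)$ and
\begin{align*}
y&=\kappa_{2^2}((1,3)),&\xi^\pm&=\kappa_{2^3}(x^\pm_{135}),\\
\Delta&=\tfrac12\kappa_{3,3}((1,4)(2,5)),&\omega&=\kappa_{3,3,2}\bigl((1,7,4,2,5)+(1,4,7,2,5)\bigr).
\end{align*}
Up to a scalar, $\Delta$ is the element $x_{2^2}$ of \cite[Section 6]{m1}. In this section we find modules on which these elements are non-zero. It is always enough to consider a subquotient of a restriction, and we are free to tensor with $\sgn$. For example $y(v_1-v_2)=2(v_3-v_4)$, so Lemma \ref{lS4} gives
\begin{equation}\label{ey}
yD^\la\neq0\quad\mbox{if }n\geq5\mbox{ and }\dim D^\la>1.
\end{equation}

Let $\theta:\La^3M\to F\s_n$ be given by $v_a\wedge v_b\wedge v_c\mapsto x^-_{abc}$. It is a homomorphism for the conjugation action.

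\begin{lemma}\label{lminus}
If $n\geq7$ and $D^\la$ is not a hook module, then $\theta(\La^3S)D^\la\neq0$ and $\xi^-D^\la\neq0$.
\end{lemma}

\begin{proof}
The element $z=x^-_{123}-x^-_{124}+x^-_{134}-x^-_{234}$ lies in $\theta(\La^3S)$. Suppose that $zD^\la=0$. Let $k$ be maximal such that $D^\la$ has non-zero $\s_k$-fixed vectors. We claim that the symmetric group on $\{k+1,\ldots,n\}$ acts on these vectors by $\sgn$.

If not, then $k\geq2$ and there is a non-zero homomorphism $M^{(k,2)}\to D^\la\da_{\s_{k+2}}$. In $M^{(k,2)}$ we have
\[z\{1,2\}=2(\{2,3\}+\{1,4\}-\{1,3\}-\{2,4\}),\]
and this vector generates $S^{(k,2)}$. So the homomorphism factors through $M^{(k,2)}/S^{(k,2)}$, which is isomorphic to $M^{(k+1,1)}$ by \cite[Lemma 3.1]{m1}. This contradicts the choice of $k$.

By the claim, $D^\la$ is a quotient of $\La^{n-k}M$, hence a hook module. Therefore $zD^\la\neq0$. Now choose $m\in\{6,7\}$ not divisible by $p$. Then $\theta(\La^3S^{(m-1,1)})$ is an irreducible $F\s_m$-module containing both $z$ and $\xi^-\neq 0$. So $\xi^-D^\la\neq0$.
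\end{proof}

Let $\chi$ be a character of $\s_6$, and write $\chi_\alpha$ for its value on elements whose non-trivial cycles have lengths $\alpha$. Multiplying out the 16 terms of $\xi^+$ and the 18 terms of $\Delta$ gives
\begin{align*}
\chi(\xi^+(1,3,5))&=\chi(1)-2\chi_3-3\chi_{2,2}+6\chi_5-2\chi_{3,3},\\
\chi(\Delta(1,4)(2,5))&=\chi(1)-4\chi_3+\chi_{2,2}+4\chi_5+2\chi_{3,3}-4\chi_{4,2}.
\end{align*}
On Specht modules these traces are
\begin{equation}\label{etr}
\begin{array}{c|ccccc}
&(6)&(4,2)&(3,3)&(4,1^2)&(3,2,1)\\\hline
\xi^+(1,3,5)&0&0&0&12&30\\
\Delta(1,4)(2,5)&0&2&18&6&24
\end{array}
\end{equation}

Results of the type of Lemma \ref{lplus} go back to \cite{brk,kmt}. We include a proof that covers all $p\neq2$.

\begin{lemma}\label{lplus}
If $n\geq6$ and $h(\la),h(\la^\Mull)\geq3$, then $\xi^+D^\la\neq0$.
\end{lemma}

\begin{proof}
Let $n=6$. Up to sign, $D^\la$ is either $D^{(4,1^2)}=\La^2D$, or $S^{(3,2,1)}$ with $p\neq3,5$. The second module is covered by \eqref{etr}. For the first, take
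\[f=(v_1-v_2)\wedge(v_3-v_4),\qquad f'=(v_5-v_6)\wedge(v_1+v_2-v_3-v_4).\]
The standard bilinear form on $\La^2S$ descends to $\La^2D$, and $\langle\xi^+f,f'\rangle=8\langle x^+_{135}f,f'\rangle=32$.

Let $n\geq7$ and take $\mu=\tilde e_i\la$ for some $i$. If $h(\mu),h(\mu^\Mull)\geq3$ we use induction. Otherwise we may assume that $\mu=(\la_1,\la_2)$ and $\la=(\la_1,\la_2,1)$. If $p=3$ then $\la_1-\la_2\geq2$, since otherwise $\mu^\Mull=(n-1)$ and $h(\la^\Mull)\leq2$.

If $\la_2=1$, we reach $(4,1^2)$ by shortening the first row. If $\la_2\geq2$ and $\la_1\geq4$, we reach $(4,2,1)$ by Lemma \ref{lrows}, and then $(4,1^2)$. This leaves $\la=(3,3,1)$ with $p\neq3$. Here $p\neq5$, as otherwise $\la^\Mull=(5,2)$, and we restrict to $(3,2,1)$.
\end{proof}

\begin{lemma}\label{ldelta}
If $n\geq7$ and $D^\la$ has depth at least 2, then $\Delta D^\la\neq0$. If $D^\la$ is also a hook module, then $\xi^+D^\la\neq0$.
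\end{lemma}

\begin{proof}
First let $D^\la=\La^kD$, so that $2\leq k\leq N-2$. Up to sign, $\La^2S^{(5,1)}$ is a subquotient of $D^\la\da_{\s_6}$. For $N\geq6$ this follows from \eqref{eres}, which gives a summand $\La^jM_6$ with $2\leq j\leq4$. For $N=5$ it follows from $D\da_{\s_6}\cong S^{(5,1)}$. On $\La^2S^{(5,1)}$ the element $\xi^+$ is non-zero by the previous proof. So is $\Delta$, because $v_4\wedge v_5$ has coefficient 2 in $\Delta((v_1-v_2)\wedge(v_1-v_4))$.

In general we apply Lemma \ref{ldepth}. If $p\neq3$, the irreducible $F\s_6$-modules of depth at least 2 are, up to sign, $D^{(4,2)}$, $S^{(3,3)}$, $S^{(4,1^2)}$ and, when $p\neq5$, $S^{(3,2,1)}$. The radical of $S^{(4,2)}$ is zero or $\1$ for every $p\neq2$, so \eqref{etr} covers all of these. If $p=3$, the irreducible $F\s_7$-modules of depth at least 2 are, up to sign, hook modules and $D^{(5,2)}$. The restriction of the latter has the composition factor $D^{(4,2)}$.
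\end{proof}

\begin{lemma}\label{lomega}
We have $\omega D^{(5,3)}\neq0$.
\end{lemma}

\begin{proof}
Realise $M^{(5,3)}$ as the span of the squarefree cubic monomials in $z_1,\ldots,z_8$. Let $u=(z_1-z_2)(z_4-z_5)(z_7-z_8)\in S^{(5,3)}$. The only permutations in $\omega$ which map $\{1,4,7\}$ to $\{3,4,5\}$ are $(3,7,5,1,4)$ and $(1,5,7,3,6)$, each with coefficient $-1$. The transpositions $(1,2)$, $(4,5)$ and $(7,8)$ anticommute with $\omega$ and fix $z_3z_4z_5$. So this monomial has coefficient $-16$ in $\omega u$.

If $p\neq5$, then $S^{(5,3)}$ is irreducible and we are done. If $p=5$, its radical is $D^{(7,1)}\subseteq M_8$. The antisymmetrisers of $\{1,2,3\}$ and $\{4,5,6\}$ kill $M^{(5,3)}$, so both symmetrisers kill $\omega u$. No non-zero vector of $M_8$ is killed by both. Hence $\omega u$ is not in the radical.
\end{proof}

\section{Endomorphisms of tensor products}

Call an element of $F\s_n\otimes F\s_n$ \emph{invariant} if it commutes with all $g\otimes g$. Invariant elements act as endomorphisms of every $D^\la\otimes D^\mu$. We use
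\[C_\alpha=\sum_{g\text{ of cycle type }\alpha}g\otimes g,\qquad X^\pm=\sum_{a<b<c}x^\pm_{abc}\otimes x^\pm_{abc},\]
where fixed points are omitted from $\alpha$. In each of the following sums, the terms not killed by $\kappa_\beta$ form a single $\s_\beta$-orbit. This gives
\begin{equation}\label{ekap}
\begin{gathered}
(\kappa_{2^2}\otimes1)C_2=y\otimes y,\qquad(\kappa_{2^3}\otimes1)X^\pm=\xi^\pm\otimes\xi^\pm,\\
(\kappa_{3,3}\otimes1)C_{2,2}=2\Delta\otimes\Delta.
\end{gathered}
\end{equation}
Note that if $R$ annihilates $D^\la\otimes D^\mu$, then so does $(\kappa_\beta\otimes1)R$.

\begin{lemma}\label{lC5}
The element $(\kappa_{3,3,2}\otimes1)C_5$ lies in $F\s_8\otimes F\s_8$ and is non-zero on $\La^3D^{(7,1)}\otimes D^{(5,3)}$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_{3,3,2}$. The element equals both $\sum\kappa(g)\otimes g$ and $\sum g\otimes\kappa(g)$, where $g$ runs over the 5-cycles of $\s_8$. Let the first tensor factor act on $\La^3M_8$, and take the matrix entry from $v_7\wedge v_1\wedge v_2$ to $v_7\wedge v_4\wedge v_5$. The 5-cycles with a non-zero entry are $(1,7,4,2,5)$, with entry $-1$, and $(1,4,8,2,5)$, with entry $1$, together with their conjugates under $\langle(1,2),(4,5)\rangle$. So the result is $-4\omega$, which is non-zero on $D^{(5,3)}$.

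Finally, $\La^3M_8\cong\La^3D^{(7,1)}\oplus\La^2D^{(7,1)}$. Every $\kappa(g)$ kills $\La^2M_8$, since a matrix entry there involves at most four indices. The lemma follows.
\end{proof}

\begin{lemma}\label{ltrans}
Let $V$ and $W$ be irreducible $FA_n$-modules, and let $\mathcal F\subseteq F\s_n$ be a submodule for conjugation. Assume that at most one of $V$ and $W$ is split, or that $\mathcal F$ and $\mathcal F\otimes\sgn$ have no common composition factor. If an invariant element $R\in\mathcal F\otimes F\s_n$ kills $V\otimes W$, then it kills $\hat V\otimes\hat W$.
\end{lemma}

\begin{proof}
The kernel of $R$ is an $F\s_n$-submodule. In the first case $V\otimes W$ generates $\hat V\otimes\hat W$.

In the second case, the annihilator $I$ of the module $\mathcal F$ and its sign twist are comaximal ideals. So $I$ contains an element whose even part is 1. Hence $FA_n$ and $F\s_n$ have the same image in $\End_F(\mathcal F)$. Now $(\Ad(g)\otimes1)R$ kills $V\otimes W$ for all even $g$, and therefore for all $g$. So $R$ kills $\hat V\otimes W$, which generates $\hat V\otimes\hat W$.
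\end{proof}

\begin{lemma}\label{lF4}
Let $n\geq10$, and let $\mathcal F$ be spanned by the even permutations moving at most four points. Then $\mathcal F$ and $\mathcal F\otimes\sgn$ have no common composition factor.
\end{lemma}

\begin{proof}
The module $\mathcal F$ is a quotient of $\1\oplus M^{(n-3,1^3)}\oplus M^{(n-4,2^2)}$. So for each composition factor $D^\alpha$, the partition $\alpha$ dominates $(n-3,1^3)$ or $(n-4,2^2)$. Suppose that $\alpha$ and $\alpha^\Mull$ both have this property. Applying operators $\tilde e_i$ we may assume that $n=10$, and then $\alpha^\Mull_1\geq6$. This is impossible if $p=0$ or $p>10$. For the other primes, Xu's algorithm gives the following values of $\alpha_1^\Mull$, where the columns are labelled by $(\alpha_2,\alpha_3,\ldots)$:
\[\begin{array}{c|cccccccccc}
p&\emptyset&(1)&(2)&(1^2)&(3)&(2,1)&(1^3)&(4)&(3,1)&(2^2)\\\hline
3&5&5&4&4&4&4&-&3&3&5\\
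5&3&3&2&4&2&3&5&4&3&3\\
7&2&2&2&3&3&3&4&3&3&4
\end{array}\]
All of them are at most 5.
\end{proof}

\section{JS-partitions}\label{sJS}

In this section $n\geq7$ and $\la$ is a JS-partition such that $L=D^\la$ has dimension greater than 1. Let $i$ be the residue of its normal node, which is the top removable node. Put $\mu=\tilde e_i\la$, so that
\[L\otimes M\cong D^\mu\ua^{\s_n}\cong\bigoplus_jf_jD^\mu.\]
Condition \eqref{eJS} says that the $t$-th addable node and the $(t+1)$-th removable node, counted from the top, have the same residue. So the residues $a,b$ of the two conormal nodes are those of the two bottom addable nodes. By \eqref{emom},
\begin{equation}\label{eab}
a+b=i,\qquad n=-ab\quad\mbox{in }F.
\end{equation}
Let $s=(n-1,n)$, $c=(n-2,n-1,n)$ and $x=c-c^{-1}$. By Lemma \ref{lS4}, $s$ has both eigenvalues on $L$, and $x^2L\neq0$.

\begin{lemma}\label{lJS}
Put $L_\pm=e_{i\pm1}D^\mu$.
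\begin{itemize}
\item[(i)] $L_+$ and $L_-$ are non-isomorphic irreducible $F\s_{n-2}$-modules, and they are the two eigenspaces of $s$ in some order. The normal nodes of $\mu$ have residues $i-1,i+1$, and its conormal nodes have residues $a,b,i$.
\item[(ii)] $e_jL_\pm=0$ unless $j\in\{i\mp1,i\pm2\}$. The module $e_{i\mp1}L_\pm$ is non-zero, and it is irreducible if $p\neq3$.
\item[(iii)] $\dim\Hom_{\s_{n-3}}(L_\pm,L_\mp)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $e_i^2L=0$ and $e_jL=0$ for $j\neq i$. By Lemma \ref{lbr}(iv), $e_jD^\mu=0$ for $j\neq i\pm1$, and $e_{i\pm1}^2D^\mu=0$. So $L_\pm$ is irreducible or zero. Both are non-zero, since $s$ is not scalar, and they lie in different blocks. The conormal residues are then determined by the numbers $w_j(\mu)$.

(ii) and (iii) The same relations give the stated vanishing, and give $e_{i\mp1}^2L_\pm=0$ if $p\neq3$. The element $x$ commutes with $\s_{n-3}$ and anticommutes with $s$. Since $x^2L\neq0$, it induces non-zero maps $L_\pm\to L_\mp$. If $p\neq3$, the only block of $F\s_{n-3}$ that $L_+$ and $L_-$ can share is that of $e_{i\mp1}L_\pm$, and both claims follow.

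Let $p=3$, $j=i-1$ and $k=i+1$. The restrictions to $\s_{n-3}$ are $e_jL_+$ and $e_kL_-$. They are self-dual with irreducible heads and socles, so (iii) is clear if $e_jL_+$ is irreducible. Otherwise $e_j^2L_+\neq0$, and the head $Q$ of $e_jL_+$ satisfies $e_jQ\neq0$. From $e_j^2D^\mu=0$ we get
\[[e_j^2L_+]=2[e_je_kL_-],\qquad e_j^3L_+=0.\]
So $\eps_j=2$ for $L_+$, and $e_j^2L_+$ is twice an irreducible module in the Grothendieck group \cite[Theorem 11.2.10]{k}. Hence $e_je_kL_-$ is irreducible. Therefore $[e_kL_-:Q]\leq1$, which gives (iii).
\end{proof}

\begin{lemma}\label{lend}
We have $\Hom_{\s_n}(L,L\otimes D)=0$. If $L$ is not a hook module, then $\dim\End_{\s_n}(L\otimes D)\leq2$.
\end{lemma}

\begin{proof}
Homomorphisms $\La^2M\to\End_F(L)$ correspond to $\s_{n-2}$-endomorphisms of $L$ anticommuting with $s$. These are zero by Lemma \ref{lJS}(i). Since $D$ is a quotient of $\La^2M$, the first claim follows.

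Next,
\[\End_{\s_n}(L\otimes D)\cong\Hom_{\s_n}(\mathrm{Sym}^2D\oplus\La^2D,\End_F(L)).\]
The map $\{t,u\}\mapsto(v_t-v_u)^2$ shows that $\mathrm{Sym}^2D$ is a quotient of $M^{(n-2,2)}$. So it contributes at most $\dim\End_{\s_{n-2}\times\s_2}(L)=2$.

By Lemma \ref{lJS}(iii), the $\s_{n-3}$-endomorphisms anticommuting with $s$ are spanned by $x$ and $xs$. As $[x,xs]=2x^2s$ is non-zero on $L$, only the multiples of $x$ commute with $c$. So $\Hom_{\s_n}(\La^3M,\End_F(L))$ is spanned by the map induced by $\theta$. By Lemma \ref{lminus} this map does not vanish on $\La^3S$. Since $\La^2D$ is a quotient of $\La^3M/\La^3S\cong\La^2S$, it contributes nothing.
\end{proof}

In the next lemma we have to rule out that $L\otimes D$ is an extension of an irreducible module by itself.

\begin{lemma}\label{lequal}
If $a=b\neq0$, then $\ell(L\otimes D)\geq3$.
\end{lemma}

\begin{proof}
Here $p>0$, $p\nmid n$ and $i\neq a$. So $L\otimes D\cong f_aD^\mu$, which contains $D^{\tilde f_a\mu}$ twice. It suffices to find a composition factor of $D^\mu\ua^{\s_n}$ other than $L$ and $D^{\tilde f_a\mu}$. If the last part of $\la$ exceeds 1, then $D^{(\mu,1)}$ is such a factor by Lemma \ref{lbr}(ii).

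Otherwise $a=b$ forces $\la$ to end in $1^q$, where $q=p-1$. Let $k$ be maximal such that $\la$ ends in
\[\sigma=((2k-1)^q,\ldots,3^q,1^q),\]
and put $\pi_k=((2k-1)q,\ldots,3q,q)$. Starting from $\pi_k$, each application of $J$ subtracts $q$ from every non-zero part. So $\pi_k^\Mull=\sigma$. If $\la=\sigma$, we apply the previous paragraph to $\la^\Mull$.

Assume now that $\la\neq\sigma$. By \eqref{eJS} and the maximality of $k$, the remaining parts of $\la$ are at least $2k+2$. Thus $\mu=(\rho,\sigma)$, where all parts of $\rho$ are at least $2k+1$ and at most one equals $2k+1$. The map $J$ gives
\[(\pi_k,1)\mapsto((2k-2)q,\ldots,2q,1,1)\mapsto(\pi_{k-1},1).\]
So $\tau=(\pi_k,1)^\Mull$ has column lengths
\[kq-1,\ (k-1)q+1,\ (k-1)q-1,\ \ldots,\ q+1,\ q-1,\ 1,\ 1.\]
In particular $\tau_1=2k+1$ and $\tau_2\leq2k-1$, so $(\rho,\tau)$ is a $p$-regular partition. It does not contain $\mu$, as $h(\tau)<h(\sigma)$. By Lemma \ref{lbr}(ii) for $\pi_k$, we have $[D^\sigma\ua:D^\tau]>0$. It therefore remains to show that
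\begin{equation}\label{erow}
[D^{(\rho,\sigma)}\ua:D^{(\rho,\tau)}]=[D^\sigma\ua:D^\tau].
\end{equation}

Let $\mathcal B$ be the set of $p$-regular $\beta$ with $(\beta,1)\unlhd\tau$. Then $\sigma\in\mathcal B$, and $(\rho,\beta)$ is a $p$-regular partition for each $\beta\in\mathcal B$. James' row removal theorem \cite{j2} says that $[S^\alpha:D^\gamma]$ does not change when equal first rows are deleted from $\alpha$ and $\gamma$. With the branching rule for Specht modules it gives
\[[S^{(\rho,\beta)}\ua:D^{(\rho,\tau)}]=[S^\beta\ua:D^\tau]\qquad(\beta\in\mathcal B).\]
Expand both Specht modules into composition factors. Since $[D^\gamma\ua:D^\eta]>0$ implies $(\gamma,1)\unlhd\eta$, only the factors $D^{(\rho,\gamma)}$ and $D^\gamma$ with $\gamma\in\mathcal B$ contribute. By row removal again, they occur with the same unitriangular matrix of multiplicities. This proves \eqref{erow}.
\end{proof}

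\begin{lemma}\label{lnons}
If $p\nmid n$ and $a\neq b$, then $f_aD^\mu$ and $f_bD^\mu$ are irreducible and not split.
\end{lemma}

\begin{proof}
By \eqref{eab}, $a$ and $b$ are non-zero and $a,b,i$ are distinct. So both modules are irreducible. Suppose that $U=f_aD^\mu$ is split. Then $e_{-a}U\cong f_ae_{-a}D^\mu$ has socle $D^{\mu^\Mull}$. Hence $-a=i+\delta$ with $\delta=\pm1$. Writing $L_\delta=D^\gamma$, we have $\tilde f_a\gamma=\mu^\Mull$. Therefore
\[\gamma=\tilde e_a(\mu^\Mull)=(\tilde e_{-a}\mu)^\Mull=\gamma^\Mull.\]

So the set $\{j:e_jL_\delta\neq0\}$ is stable under negation. It contains $i-\delta$ and is contained in $\{i-\delta,i+2\delta\}$. These two residues have sum $b\neq0$. It follows that $i=\delta$, that $p\neq3$, and that the set is $\{0\}$.

By Lemma \ref{lJS}(ii), $L_\delta\da_{\s_{n-3}}$ is irreducible, so $x^2$ is a scalar on $L_\delta$. This scalar is non-zero, because $x$ is semisimple and $xL_\delta\neq0$. Thus $c$ fixes no non-zero vector of $L_\delta$, and one of the linear characters of $\s_3$ does not occur in $L$. But both occur in the split module $D^\gamma$ by Lemma \ref{lS4}. This is a contradiction, and the same argument applies to $b$.
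\end{proof}

\section{Natural module case}

We now prove Theorems \ref{tA} and \ref{tS} when one factor has depth 1.

\begin{theor}\label{tnat}
Let $n\geq7$, let $L=D^\la$ have dimension greater than 1, and let $V$ be an irreducible summand of $L\da_{A_n}$. If $\la$ satisfies (a), (b) and (c), then $L\otimes D$ and $V\otimes E^{(n-1,1)}$ are as described in Theorems \ref{tS} and \ref{tA}. Otherwise both have length at least 3.
\end{theor}

\begin{proof}
Put $l=\ell(V\otimes E^{(n-1,1)})$. The length of $(L\otimes D)\da_{A_n}$ is $2l$ if $L$ is split, and $l$ otherwise. Also $[L\otimes D]=[L\otimes M]-(n-N)[L]$.

\emph{Case 1: $\la$ is not a JS-partition.} Since $\sum_jw_j=1$, an irreducible $F\s_{n-1}$-module induces to a module of length at least 2, and of length at least 3 if its label is not JS. Moreover $\ell(L\da_{\s_{n-2}})\geq3$. Otherwise the two eigenspaces of $(n-1,n)$ would be irreducible, contrary to Lemma \ref{lbr}(v). Hence $\ell(L\otimes M)\geq5$ and $\ell(L\otimes D)\geq3$.

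Suppose that $L$ is split, and put $r=[L\otimes M:L]$. Then
\[r\geq\sum_j\eps_j(\la)(\phi_j(\la)+1)\geq2,\qquad 2l\geq\ell(L\otimes M)+r-2(n-N).\]
This gives $2l\geq5$ if $p\nmid n$. It also does so if $\la$ has at least three normal nodes, since then $r\geq3$ and $\ell(L\otimes M)\geq6$. In the remaining case $p\mid n$, the normal residues are $j,-j$, and the conormal residues are $0,k,-k$. By \eqref{emom} we have $k=\pm j$. So $r\geq4$, and again $2l\geq5$.

From now on $\la$ is a JS-partition, and we use the notation of Section \ref{sJS}.

\emph{Case 2: $a=b$.} If $a\neq0$, then $i\neq0$. So $L$ is not split, and Lemma \ref{lequal} applies.

If $a=0$, then $p\mid n$ and $\phi_0(\mu)=3$, so $[L\otimes D:L]=1$. By Lemma \ref{lend}, $L\otimes D$ is not semisimple. A self-dual $F\s_n$-module without repeated composition factors is semisimple. So some factor other than $L$ is repeated, and $\ell(L\otimes D)\geq3$. If $L$ is split, then this factor is split or its sign twist is another repeated factor. Hence $2l\geq6$.

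\emph{Case 3: $a\neq b$ and $p\nmid n$.} By \eqref{eres}, a hook module of dimension greater than 1 is reducible over $\s_{n-1}$, so (c) holds. We have $L\otimes D\cong f_aD^\mu\oplus f_bD^\mu$. By Lemma \ref{lnons} its restriction to $A_n$ is a direct sum of two irreducible modules, as required. One of them is $E^{(\mu,1)}$.

\emph{Case 4: $a\neq b$ and $p\mid n$.} Here $\{a,b\}=\{0,i\}$ and $i\neq0$, so $L$ is not split. If $L=\La^kD$, then $\La^{k-1}D$ and $\La^{k+1}D$ are non-isomorphic quotients of $L\otimes D$. Their dimensions add up to at most $(N-1)\dim L$, so there is a third factor.

Suppose that $L$ is not a hook module. The block decomposition gives
\[L\otimes D\cong f_0D^\mu\oplus H,\qquad[H]=[f_iD^\mu]-2[L],\]
with $f_0D^\mu$ irreducible. For $j\neq i$ we have $[e_jH]=[f_ie_jD^\mu]$. This is non-zero exactly when $j=i\pm1$, because $w_i(\tilde e_{i\pm1}\mu)=1$. Also $e_iH=0$, since $e_if_i-f_ie_i$ acts on $[D^\mu]$ as $w_i(\mu)=2$ \cite[Chapter 9]{k}.

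In particular $H\neq0$, and $\End_{\s_n}(H)=F$ by Lemma \ref{lend}. As $H$ is self-dual, it is irreducible. It is not split, since $\{i-1,i+1\}$ is not stable under negation. Finally $w_j(\la)=\delta_{j,0}$. So $j\mapsto w_j(\tilde f_0\mu)$ is an even function plus $2\delta_{j,i}-\delta_{j,i-1}-\delta_{j,i+1}$, which is not even. Hence $f_0D^\mu$ is not split either.
\end{proof}

\section{Case of depth at least two}

The following theorem completes the proofs of Theorems \ref{tA} and \ref{tS}.

\begin{theor}\label{tdeep}
Let $n\geq7$, and let $V$ and $W$ be irreducible $FA_n$-modules of depth at least 2. Then the $F\s_n$-module $\hat V\otimes\hat W$ and the $FA_n$-module $V\otimes W$ both have length at least 3.
\end{theor}

\begin{proof}
A module of length at most 2 has an endomorphism ring of dimension at most 2, unless it is a direct sum of two isomorphic irreducible modules. In that exceptional case all central elements of the group algebra act as scalars. So if some central element is not scalar, then it spans the endomorphism ring together with 1.

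By \eqref{ekap} and Lemma \ref{ldelta}, $C_{2,2}$ is not scalar on $\hat V\otimes\hat W$. Suppose that $\ell(\hat V\otimes\hat W)\leq2$. Then some $C_2-\alpha-\beta C_{2,2}$ with $\alpha,\beta\in F$ kills this module. Applying $\kappa_{3,3}\otimes1$ gives $\beta=0$. Applying $\kappa_{2^2}\otimes1$ then contradicts \eqref{ey}. This proves the first statement, and also the second if neither module is split.

Assume now that at least one module is split and that $\ell(V\otimes W)\leq2$. We read the following from the character tables \cite{atl,matl}. For $n=7,8,9$, irreducible $FA_n$-modules have dimension at most $35,70,216$ respectively, and split ones have dimension at least $10,21,21$. For $n=7$, those of depth at least 2 have dimension at least 8. Comparing dimensions gives $n\geq8$, and $n\geq10$ if both modules are split.

By Lemmas \ref{ltrans} and \ref{lF4}, a linear combination of $1$, $X^\pm$ and $C_{2,2}$ which kills $V\otimes W$ also kills $\hat V\otimes\hat W$. In particular $C_{2,2}$ is not scalar on $V\otimes W$, so
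\begin{equation}\label{espan}
\End_{A_n}(V\otimes W)\mbox{ is spanned by }1\mbox{ and }C_{2,2}.
\end{equation}
For each sign, some $X^\pm-\alpha-\beta C_{2,2}$ therefore kills $\hat V\otimes\hat W$. As before $\beta=0$, and then $\xi^\pm\otimes\xi^\pm$ kills $\hat V\otimes\hat W$.

By Lemma \ref{lminus} one factor, say $\hat V$, is a hook module. Then $\xi^+\hat V\neq0$ by Lemma \ref{ldelta}, so $\xi^+\hat W=0$. By Lemma \ref{lplus} we may take $\hat W=D^{(n-k,k)}$ with $k\geq2$. This module is not split by Lemma \ref{lS4}. So $V$ is split, which means that $N=2m$ and $\hat V=\La^mD$. Here $m\geq4$ and $n\geq9$.

Let $k\geq3$. If $p=3$ then $n-2k\geq2$, since $\hat W\not\cong\sgn$. So $D^{(5,3)}$ is a composition factor of $\hat W\da_{\s_8}$ by Lemma \ref{lrows}. By \eqref{eres}, $\hat V\da_{\s_8}$ contains $\La^4M_8$, and hence $\La^3D^{(7,1)}$. By \eqref{espan} and Lemma \ref{ltrans}, some $C_5-\alpha-\beta C_{2,2}$ kills $\hat V\otimes\hat W$. Applying $\kappa_{3,3,2}\otimes1$ contradicts Lemma \ref{lC5}.

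Let $k=2$, and write $\langle\gamma\rangle=[S^{(n-|\gamma|,\gamma)}]$. The restriction of $D$ to $\s_{n-2}\times\s_2$ has class $[S^{(n-3,1)}\boxtimes\1]+[\1\boxtimes\sgn]$, with an additional $[\1]$ if $p\nmid n$. We take exterior powers and apply Pieri's rule. If $p\nmid n$, this gives
\begin{align*}
[\hat V]\bigl([M^{(n-2,2)}]-2[M]\bigr)={}&\sum_{t=m-3}^m\langle2,1^t\rangle+\langle3,1^{m-1}\rangle+\langle3,1^{m-2}\rangle\\
&+\langle2^2,1^{m-3}\rangle+\langle2^2,1^{m-4}\rangle.
\end{align*}
If $p\mid n$, it gives
\begin{align*}
[\hat V]\bigl([M^{(n-2,2)}]-[M]\bigr)={}&\langle1^m\rangle+\langle1^{m+1}\rangle+\sum_{t=m-2}^m\langle2,1^t\rangle\\
&+\langle3,1^{m-1}\rangle+\langle2^2,1^{m-3}\rangle.
\end{align*}
By \cite[Theorem 24.15]{j1}, the radical of $S^{(n-2,2)}$ is $0$, $\1$ or $D$, and it is $0$ if $p\mid n$. So in both cases $[\hat V\otimes\hat W]$ is the displayed sum plus the class of a module. Hence $2\ell(V\otimes W)\geq\ell(\hat V\otimes\hat W)\geq7$, a final contradiction.
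\end{proof}

\section{Products of arbitrary length}\label{slong}

Let $z_j$ and $z_j'$ be the sums of the permutations of $\{1,3,\ldots,4j-1\}$ of cycle types $(2^j)$ and $(2j)$ respectively. Put $h_j=\kappa_{2^{2j}}(z_j)$ and $h_j'=\kappa_{2^{2j}}(z_j')$. These are non-zero elements of $F\s_{4j}$. Sums of cycles are used for a similar purpose in \cite[Section 3]{brk}.

\begin{lemma}\label{lh}
Let $p=0$ or $p>12j$, and let $D^\la$ have depth at least $12j$. Then $h_jD^\la\neq0$ or $h_j'D^\la\neq0$.
\end{lemma}

\begin{proof}
Put $r=6j-3$. By Lemma \ref{ldepth}, $D^\la\da_{\s_{2r+1}}$ has a summand $S^\nu$ with $\nu_1,h(\nu)\leq r+1$.

Suppose first that fewer than $j$ nodes of $\nu$ have both coordinates even. Then at most $4(j-1)$ nodes lie outside the first row and column. So $\nu_1,h(\nu)\geq2j+2$, and $\nu$ contains $(2j+2,1^{2j-1})$. Hence $S^\nu\da_{\s_{4j}}$ contains $\La^{2j-1}M_{4j}$.

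Let $u=v_5\wedge v_7\wedge\ldots\wedge v_{4j-1}$, and consider the entry of $h_j'$ from $v_1\wedge u$ to $v_3\wedge u$. A contributing cycle runs from 1 through $t$ of the points $5,7,\ldots,4j-1$ to 3, and returns through the even partners of the others. Its matrix entry and its coefficient in $h_j'$ are both $(-1)^t$. There are $(2j-2)!$ such cycles for each $0\leq t\leq2j-2$. So the entry is $(2j-1)!\neq0$.

In the other case, $\nu$ contains a partition $\eta\vdash4j$ obtained from some $\rho\vdash j$ by replacing each node by a $2\times2$ square. We compute an integer matrix coefficient of $h_j$ on $S^\eta$, working over $\mathbb C$. Put $t=h(\rho)$. Let $X$ be a Gaussian Hermitian $2t\times2t$ matrix with $\mathbb E(X_{ab}X_{cd})=\delta_{ad}\delta_{bc}$. Then $\mathbb E(X\otimes X)$ is the flip. So on $(\mathbb C^{2t})^{\otimes4j}$ Wick's formula gives
\[h_j=\mathbb E\,(X\otimes1-1\otimes X)^{\otimes2j}.\]

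Take the polytabloid of the $\eta$-tableau numbered down the columns. It is a tensor product with one antisymmetric tensor $v_1\wedge\ldots\wedge v_{2k}$ for each column of length $2k$. Apply $(X\otimes1-1\otimes X)^{\otimes k}$ to such a factor. For a $k$-subset $U$ of $\{1,\ldots,2k\}$, the coefficient of $\bigotimes_{a\in U}(v_a\otimes v_a)$ is
\[\pm2^k\det(X_{ab})_{a\in U,\ b\in\{1,\ldots,2k\}\setminus U}.\]
The columns of $\eta$ come in equal pairs. In each pair, let $U$ consist of the odd numbers for one column and of the even numbers for the other. The resulting coefficient is $\pm4^j\,\mathbb E|f(Y)|^2$. Here $Y=(X_{2a-1,2b})$ has independent standard complex Gaussian entries, and $f$ is the product of the leading principal minors whose sizes are the column lengths of $\rho$.

This expectation is classical. Write $Y=QR$ with $Q$ unitary and $R$ upper triangular with positive diagonal, so that $f(Y)=f(Q)\prod_aR_{aa}^{\rho_a}$. The matrix $Q$ is Haar distributed, $R_{aa}^2$ has the gamma distribution with parameter $t-a+1$, and these are independent. By Schur orthogonality, $\mathbb E|f(Q)|^2$ is the reciprocal of the dimension of the $GL_t(\mathbb C)$-module of highest weight $\rho$. The hook content formula now shows that $\mathbb E|f(Y)|^2$ is the product of the hook lengths of $\rho$. This is non-zero in $F$, so $h_jS^\eta\neq0$.
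\end{proof}

\begin{proof}[Proof of Theorem \ref{tL}]
If $n<16\ell^2+10$, both claims follow from $\dim V\leq\sqrt{n!}$ and the fact that the depth is less than $n$. So let $n\geq16\ell^2+10$. Let $j$ run over the $\ell^2+1$ odd numbers up to $2\ell^2+1$. We claim that for some such $j$, one of $\hat V$ and $\hat W$ is killed by both $h_j$ and $h_j'$.

Suppose not. For each $j$ choose $z,\tilde z\in\{z_j,z_j'\}$ with $\kappa_{2^{2j}}(z)\hat V\neq0$ and $\kappa_{2^{2j}}(\tilde z)\hat W\neq0$. Put
\[Y_j=\sum_{|K|=2j}z_K\otimes\tilde z_K,\]
where $z_K$ and $\tilde z_K$ are the corresponding class sums on the subset $K$ of $\{1,\ldots,n\}$. The operator $\kappa_{2^{2j}}\otimes1$ sends $Y_j$ to $\kappa_{2^{2j}}(z)\otimes\kappa_{2^{2j}}(\tilde z)$, and kills $Y_{j'}$ for $j'<j$. So the $Y_j$ act linearly independently on $\hat V\otimes\hat W$.

Let $\mathcal F$ be spanned by the permutations moving at most $k=4\ell^2+2$ points. Since $n\geq4k+2$, we can choose $2k+1$ disjoint transpositions. At most $k$ of them act as $-1$ on any common eigenvector in $\mathcal F$. So $\mathcal F$ and $\mathcal F\otimes\sgn$ have no common composition factor. By Lemma \ref{ltrans}, the $Y_j$ remain independent on $V\otimes W$.

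All permutations occurring in $Y_j$ are odd. So we obtain $\ell^2+1$ independent homomorphisms from $V\otimes W$ to its conjugate by a transposition. This is impossible for two modules of length $\ell$, and the claim is proved. Since $j\leq3\ell^2$, part (ii) follows from Lemma \ref{lh}.

For (i) we use Latyshev's argument \cite{l}. Say that $\hat V$ is killed by $h_j\in F\s_m$, where $m=4j\leq12\ell^2$. A permutation with a decreasing subsequence of length $m$ then acts on $\hat V$ as a combination of the permutations obtained by rearranging that subsequence. These are all lexicographically smaller. So $\End_F(\hat V)$ is spanned by permutations with no such subsequence. Each of these is a union of $m-1$ increasing subsequences, so there are at most $(m-1)^{2n}$ of them. Hence $\dim V\leq(m-1)^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} M. Aschbacher, On the maximal subgroups of the finite classical groups, Invent. Math. 76 (1984), 469--514.

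\bibitem{bk1} C. Bessenrodt, A. Kleshchev, On Kronecker products of complex representations of the symmetric and alternating groups, Pacific J. Math. 190 (1999), 201--223.

\bibitem{bk2} C. Bessenrodt, A. Kleshchev, On tensor products of modular representations of symmetric groups, Bull. London Math. Soc. 32 (2000), 292--296.

\bibitem{bk3} C. Bessenrodt, A. Kleshchev, Irreducible tensor products over alternating groups, J. Algebra 228 (2000), 536--550.

\bibitem{brk} J. Brundan, A. Kleshchev, Representations of the symmetric group which are irreducible over subgroups, J. Reine Angew. Math. 530 (2001), 145--190.

\bibitem{atl} J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, Atlas of Finite Groups, Clarendon Press, 1985.

\bibitem{fk} B. Ford, A. Kleshchev, A proof of the Mullineux conjecture, Math. Z. 226 (1997), 267--308.

\bibitem{j1} G. James, The Representation Theory of the Symmetric Groups, Lecture Notes in Math. 682, Springer, 1978.

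\bibitem{j2} G. James, On the decomposition matrices of the symmetric groups III, J. Algebra 71 (1981), 115--122.

\bibitem{matl} C. Jansen, K. Lux, R. Parker, R. Wilson, An Atlas of Brauer Characters, Clarendon Press, 1995.

\bibitem{js} J. Jantzen, G. Seitz, On the representation theory of the symmetric groups, Proc. London Math. Soc. 65 (1992), 475--504.

\bibitem{k1} A. Kleshchev, On restrictions of irreducible modular representations of semisimple algebraic groups and symmetric groups to some natural subgroups I, Proc. London Math. Soc. 69 (1994), 515--540.

\bibitem{k} A. Kleshchev, Linear and Projective Representations of Symmetric Groups, Cambridge University Press, 2005.

\bibitem{kmt} A. Kleshchev, L. Morotti, P. H. Tiep, Irreducible restrictions of representations of symmetric groups in small characteristics: reduction theorems, Math. Z. 293 (2019), 677--723.

\bibitem{ks} A. Kleshchev, J. Sheth, Representations of the symmetric group are reducible over simply transitive subgroups, Math. Z. 235 (2000), 99--109.

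\bibitem{l} V. Latyshev, On Regev's theorem on identities in a tensor product of PI-algebras, Uspekhi Mat. Nauk 27 (1972), 213--214.

\bibitem{m1} L. Morotti, Irreducible tensor products for alternating groups in characteristic 5, arXiv:1805.10095.

\bibitem{m2} L. Morotti, Irreducible tensor products for alternating groups in characteristics 2 and 3, J. Pure Appl. Algebra 224 (2020), 106426.

\bibitem{m3} L. Morotti, Irreducible tensor products for alternating groups in characteristic 2, arXiv:2105.03348.

\bibitem{m4} L. Morotti, Irreducible tensor products of representations of covering groups of symmetric and alternating groups, arXiv:2003.02748.

\bibitem{p} M. Peel, Hook representations of the symmetric groups, Glasgow Math. J. 12 (1971), 136--149.

\bibitem{x} M. Xu, On Mullineux' conjecture in the representation theory of symmetric groups, Comm. Algebra 25 (1997), 1797--1803.

\bibitem{z} I. Zisser, Irreducible products of characters in $A_n$, Israel J. Math. 84 (1993), 147--151.

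\end{thebibliography}

\end{document}
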